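\documentclass[a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Briot--Bouquet equations with an arbitrary operator]
{Meromorphic solutions of Briot--Bouquet equations
with an arbitrary constant coefficient operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
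We find all meromorphic functions $y$ in the plane such that $y$ and
$L(D)y$ are algebraically dependent for some linear differential
operator $L(D)$ of positive order with constant coefficients. They are
the elliptic functions and their degenerations, the exponential
polynomials, and two explicit families which occur only for operators
of order two. This contains the recent classification for $L(D)=D^k$.
An example shows that the result does not extend to a pair of operators.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\W$ be the class formed by the elliptic functions, the rational
functions, and the rational functions of $\ee^{cz}$, $c\in\C$. Briot and
Bouquet \cite{BB56} proved that a function $y$ meromorphic in $\C$
belongs to $\W$ if $y$ and $y'$ are algebraically dependent. Picard
\cite{Pic80} obtained the same conclusion with $y''$ in place of $y'$,
and Hille \cite{Hil78} took up the equations
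\begin{equation}\label{eq:bb}
 F(y,y^{(k)})=0,\qquad 0\neq F\in\C[X,Y],
\end{equation}
of arbitrary order. Their solutions with a pole were classified by
Eremenko \cite{Ere82} for odd $k$, and by Eremenko, Liao and Ng
\cite{ELN09} for even $k$. After a partial result of Yanchenko
\cite{Yan22}, the entire solutions were classified by Eremenko, Ng and
Zhang \cite{ENZ26} and, independently, by Marques \cite{Mar26}.
Together these works give

\begin{thmA}
If $F$ is irreducible and $\deg F\geq2$, then all meromorphic solutions
of \eqref{eq:bb} lie in $\W$.
\end{thmA}

In this paper we put $D=d/dz$ and consider the equations
\begin{equation}\label{eq:main}
 F\bigl(y,L(D)y\bigr)=0,\qquad 0\neq F\in\C[X,Y],
\end{equation}
where $L$ is an arbitrary monic polynomial of degree $k\geq1$. They
include the travelling wave reductions of the Fisher,
Kuramoto--Sivashinsky and Kawahara equations, and many individual cases
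have been studied. The usual method \cite{Ere82,Ere06} requires that
only finitely many Laurent series with a pole at the origin satisfy the
equation; see \cite{Dem22} for work on equations without this property.
The second order equations of Fisher type were treated by Conte, Ng and
Wu \cite{CNW15}. They can have meromorphic solutions of infinite order,
such as those found by Ablowitz and Zeppetella \cite{AZ79}.

The proofs of Theorem~A use two special features of $D^k$. For even
$k$, the Laurent series at a pole may contain a free coefficient, and
in \cite{ELN09} its value is fixed by a first integral. This integral is
lost when $L$ has terms of odd degree. In the entire case,
\cite{ENZ26,Mar26} use the fact that the roots of $X^k-c$ are simple and
lie on a circle. For general $L$ the conclusion itself changes in both
cases.

An \emph{exponential polynomial} is a finite sum
$\sum a_\mu(z)\ee^{\mu z}$ with $a_\mu\in\C[z]$; the numbers $\mu$ with
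$a_\mu\neq0$ are its \emph{frequencies}. Our main result is

\begin{thm}\label{thm:main}
If a function $y$ meromorphic in $\C$ satisfies \eqref{eq:main}, then
one of the following holds.
\begin{enumerate}
\item[(i)] $y\in\W$.
\item[(ii)] $y$ is an exponential polynomial.
\item[(iii)] For some $n\in\{1,2\}$ and $\lambda\in\C^*$ we have
$L(X)=(X-n\lambda)(X-(n+1)\lambda)+\mathrm{const}$ and
\[
 y(z)=b+\ee^{n\lambda z}\,w(\ee^{\lambda z}),
\]
where $b\in\C$ and $w$ is a nonconstant elliptic solution of
$w''=\beta w^{1+2/n}$, $\beta\in\C^*$.
\end{enumerate}
Conversely, each of these functions satisfies an equation
\eqref{eq:main}: for every $L$ in case \textup{(i)}, for some $L$ in
case \textup{(ii)}, and for the indicated $L$ in case \textup{(iii)}.
\end{thm}

Thus, for every operator of order $k\neq2$, a solution with a pole
belongs to $\W$. Nonlinear equations can have solutions of type (ii)
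outside $\W$, but only under the following condition.

\begin{thm}\label{thm:line}
Let $F$ be irreducible of degree $d\geq2$, and suppose that
\eqref{eq:main} has an entire solution outside $\W$. Then the highest
homogeneous part of $F$ is a multiple of $(Y-cX)^d$ for some $c\in\C$,
and some straight line contains at least $d+1$ roots of $L-c$, counted
with multiplicity and not all equal to zero. The number $d+1$ is sharp
for every $d$.
\end{thm}

For $c\neq0$ a line contains at most two roots of $X^k-c$, and for
$c=0$ all the roots vanish. Moreover, (iii) does not occur for $L=X^2$.
So the two theorems contain Theorem~A, which is not used in their
proofs. In Section~\ref{sec:completion} we show that
Theorem~\ref{thm:main} fails, even for entire functions, for the
equations $F(A(D)y,B(D)y)=0$ with two operators.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:reduction} adapts the reduction of
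\cite{Ere82,ELN09,ENZ26} to a general operator. This is enough for
solutions with a pole when $k$ is odd. Section~\ref{sec:poles} treats
even $k$. There the first integral is replaced by an auxiliary
differential polynomial, found by a dimension count of the kind familiar
from transcendental number theory \cite{Lan66}.
Section~\ref{sec:entire} deals with entire solutions. It starts from the
sublinear estimate used in \cite{ENZ26,Mar26}, shows that an asymptotic
expansion along one ray terminates, and then removes the singularities
of the coefficients of this expansion. The last step borrows the idea of
the exponential torus from differential Galois theory \cite{PS03}.
Section~\ref{sec:completion} contains the proofs of the two theorems and
the examples.

\section{Necessary conditions and reduction of the problem}
\label{sec:reduction}

We use the standard results of the Nevanlinna and Wiman--Valiron
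theories \cite{Lai93}. Estimates containing $o(T(r,y))$ hold as
$r\to\infty$ outside a set of finite measure. We write
\[
 [x]_k=x(x-1)\cdots(x-k+1).
\]

Throughout this section and the next, $y$ is a meromorphic solution of
\eqref{eq:main} such that
\begin{equation}\label{eq:standing}
 y\notin\W,\qquad L(D)y\ \text{is nonconstant}.
\end{equation}
(If $L(D)y$ is constant, then $y$ is an exponential polynomial.)
Passing to a factor, we take $F$ irreducible. Let $\Gamma$ be the compact
Riemann surface of the curve $F=0$, with coordinate functions $p,q$.
There is a nonconstant holomorphic map $\phi:\C\to\Gamma$ with
$y=p\circ\phi$ and $L(D)y=q\circ\phi$. By Picard's theorem, $\Gamma$ has
genus zero or one. In genus zero we can identify $\Gamma$ with the
Riemann sphere so that any prescribed point becomes $\infty$. Then
$\phi$ becomes a transcendental meromorphic function
$h\in\C(y,L(D)y)$, and
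\begin{equation}\label{eq:param}
 y=P(h),\qquad L(D)y=Q(h)
\end{equation}
with rational $P,Q$.

\begin{lem}\label{lem:wv}
Suppose that $\Gamma$ has genus zero. Put $b=P(\infty)$ if this value is
finite and $b=0$ otherwise, and let $\Theta=(Q-L(0)b)/(P-b)$.
\begin{enumerate}
\item[(a)] If $h$ has finitely many poles, then $\Theta(\infty)$ is
finite, and $h$ is the sum of a rational function and an entire function
of finite positive exponential type.
\item[(b)] If there are only finitely many distinct germs
$\zeta\mapsto y(z_0+\zeta)$, where $z_0$ runs through the poles of $h$,
then $h$ has finitely many poles.
\end{enumerate}
\end{lem}

\begin{proof}
Write $P(w)-b\sim Aw^a$ as $w\to\infty$, where $a\neq0$.

(a) Subtract from $h$ its principal parts. Let $M(r)$ and $\nu(r)$ be
the maximum modulus and the central index of the resulting entire
function, and let $z_r$ be a point of maximum modulus on $|z|=r$. As
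$r\to\infty$ outside a set of finite logarithmic measure,
\[
 |h(z_r)|\sim M(r),\qquad
 h^{(j)}(z_r)\sim(\nu(r)/z_r)^jh(z_r),\qquad
 \nu(r)\leq(\log M(r))^2;
\]
also $\nu(r)\to\infty$ and $\log r=o(\log M(r))$. Put
$x_r=a\nu(r)/z_r$. By the chain rule,
$y^{(j)}(z_r)\sim x_r^j(y(z_r)-b)$ for $1\leq j\leq k$. With
$L=\sum l_jX^j$ we obtain
\begin{equation}\label{eq:wv}
 l_0+\sum_{j=1}^k l_j(1+o(1))x_r^j=\Theta(h(z_r)).
\end{equation}
The left side is $o(M(r))$, so $c=\Theta(\infty)$ is finite. Subtract
$c$ from both sides. Since $|x_r|\geq1/r$, the right side becomes
$O(1/M(r))=o(\min\{1,|x_r|^k\})$. If $x_r$ tended to $\infty$ or to $0$
along a sequence, the highest or the lowest nonzero term on the left
would dominate, which is impossible. Hence $\nu(r)/r$ lies between two
positive constants, first outside the exceptional set and then, by
monotonicity of $\nu$, for all large $r$. The same follows for
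$r^{-1}\log M(r)$.

(b) Two points with the same germ differ by a period of $y$, and every
period of $y$ is a period of $h$. So the poles of $h$ lie in finitely
many cosets of the period group. Suppose that there are infinitely many
poles. As $y$ is not elliptic, the group is infinite cyclic, and
$h(z)=H(\ee^{cz})$, where $H$ is meromorphic in $\C^*$ with finitely many
poles. If $H$ has an essential singularity at $\infty$, then it differs
from a transcendental entire function by a function holomorphic at
$\infty$. The computation in (a), made in the variable $t=\ee^{cz}$ with
$D=ct\,d/dt$, gives
\[
 \Theta(H(t_r))\sim(ac\,\nu(r))^k.
\]
The right side tends to infinity and is $o(|H(t_r)|)$. This is
impossible for a rational function $\Theta$. The same argument applies
at $0$. Thus $H$ is rational, contrary to \eqref{eq:standing}.
\end{proof}

We next describe the Laurent series of $y$, in either genus. Let $z_0$
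be a pole of $y$, of order $n$. Put $s=\phi(z_0)$, and let $e$ be the
local degree of $\phi$ at $z_0$. Then $p$ and $q$ have poles at $s$, and
their orders $r_s,t_s$ satisfy
\begin{equation}\label{eq:orders}
 n=er_s,\qquad k=e(t_s-r_s).
\end{equation}
In particular, $e$ and $n$ depend only on $s$. Fix a function $\xi$ near
$s$ with $\xi^{r_s}=p$, and choose $u$ near $z_0$ with
$u^e=\xi\circ\phi$. Expanding $q$ in powers of $\xi$, we get $y=u^n$ and
\begin{equation}\label{eq:local}
 L(D)(u^n)=\sum_{j\leq n+k}\beta_ju^j,\qquad
 u=\epsilon\zeta^{-1}\Bigl(1+\sum_{j\geq1}u_j\zeta^j\Bigr),
\end{equation}
where $\zeta=z-z_0$, the $\beta_j$ depend only on $s$, and
$\beta:=\beta_{n+k}\neq0$. The leading terms give
$\beta\epsilon^k=[-n]_k$. We call $(s,\epsilon)$ the \emph{type} of the
pole. There are finitely many types. The remaining terms give
\begin{equation}\label{eq:recursion}
 \chi(j)u_j=R_j(u_1,\dots,u_{j-1}),\qquad
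 \chi(j)=[j-n]_k-[-n-1]_k.
\end{equation}
Here the polynomial $R_j$ depends only on the type, and its monomials
have weight at most $j$ when $u_i$ is given weight $i$. For $L=X^k$ this
recursion appears in \cite[Lemma~4]{ELN09}. Put
\[
 J=2n+k.
\]

\begin{lem}\label{lem:chi}
For odd $k$, the polynomial $\chi$ has no positive root. For even $k$,
its only positive root is $J$, and this root is simple.
\end{lem}

\begin{proof}
On the real line, $|[x]_k|$ is symmetric about $(k-1)/2$, is at most
$k!$ on $[-1,k]$, and has positive derivative for $x\geq k$. Hence it
takes the value $|[-n-1]_k|>k!$ only at $-n-1$ and $n+k$. Finally,
$[n+k]_k=(-1)^k[-n-1]_k$.
\end{proof}

\begin{prop}\label{prop:necessary}
Under assumption \eqref{eq:standing} the following statements hold.
\begin{enumerate}
\item[(a)] $\Gamma$ has genus zero, $\phi$ omits at most one point, and
every pole of $q$ is a pole of $p$.
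\item[(b)] If $y$ has a pole, then $k$ is even, and $u_J$ takes
infinitely many values at the poles of some type.
\item[(c)] If $y$ has a pole $z_0$ and the coordinate is chosen so that
$h(z_0)=\infty$, then $m(r,h)=o(T(r,y))$. Moreover, for some $\kappa>0$,
\begin{equation}\label{eq:many}
 \overline N(r,y)\geq(\kappa-o(1))T(r,y).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(a) Suppose that the genus is one. Write $\phi=\pi\circ g$, where
$\pi:\C\to\Gamma$ is the universal covering and $g$ is entire. Fix a
pole $s$ of $p$. At each point of the infinite set $\phi^{-1}(s)$, the
function $g$ has local degree $e$, and the value of $g^{(e)}$ is
determined by the type. So $A(g^{(e)})$ vanishes on this set for some
polynomial $A\neq0$. If $A(g^{(e)})\not\equiv0$, then $g$ is
transcendental, and the second main theorem for $N$ points of
$\pi^{-1}(s)$ gives
\[
 (N-1)T(r,g)\leq(\deg A+o(1))T(r,g),
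\]
which is false for large $N$. Thus $g^{(e)}$ is constant. A polynomial
has finitely many critical points, so $e=1$ and $y$ is elliptic, a
contradiction.

If $\phi$ omits two points, place them at $0$ and $\infty$. By
Lemma~\ref{lem:wv}(a), $h$ is a function of exponential type without
zeros. So $h=C\ee^{cz}$ and $y\in\W$, a contradiction. A pole of $q$ at
which $p$ is finite would be an omitted point and a pole of $\Theta$,
which Lemma~\ref{lem:wv}(a) also excludes.

(b) Choose the coordinate as in (c). By \eqref{eq:orders}, $\Theta=Q/P$
has a pole at $\infty$. The two parts of Lemma~\ref{lem:wv} show that
$y$ has infinitely many distinct germs at its poles. Now apply
\eqref{eq:recursion} and Lemma~\ref{lem:chi}.

(c) Since $\Theta(\infty)=\infty$, we have
$|h|\leq C(1+|L(D)y/y|)$. The lemma on the logarithmic derivative gives
$m(r,h)=o(T(r,y))$. All poles of $h$ have order $e$ and are poles of
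$y$. Hence
$e\overline N(r,y)\geq N(r,h)=(1/\deg P+o(1))T(r,y)$.
\end{proof}

\begin{cor}\label{cor:entire}
Let $y$ be an entire solution satisfying \eqref{eq:standing}, and put
$d=\deg F$. Then $y=P(h)$ and
\begin{equation}\label{eq:composition}
 B(D)\bigl(P(h)\bigr)=S(h),\qquad \deg S<\deg P=d,
\end{equation}
where $P,S$ are polynomials, $B=L-c$ for some $c\in\C$, and $h$ is entire
of finite positive exponential type. The highest homogeneous part of $F$
is a multiple of $(Y-cX)^d$.
\end{cor}

\begin{proof}
All poles of $p$ and $q$ are omitted by $\phi$. So there is just one,
and we place it at $\infty$. Then $P,Q$ are polynomials and $h$ is
entire. Lemma~\ref{lem:wv}(a) gives the growth of $h$ and shows that
$c=(Q/P)(\infty)$ is finite. Put $S=Q-cP$. The parametrization $(P,Q)$
is birational, so the curve has degree $\deg P$. Its only point at
infinity is $[1:c:0]$.
\end{proof}

\section{Solutions with a pole}\label{sec:poles}

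In view of Proposition~\ref{prop:necessary}(b), we consider even $k$.
The case $k\geq4$ rests on a property of the homogeneous equation formed
by the dominant terms of \eqref{eq:local}.

\begin{lem}\label{lem:model}
Let $k\geq4$ be even, and let
$v=\epsilon\zeta^{-1}(1+\zeta^J+O(\zeta^{J+1}))$, $\epsilon\neq0$, be a
formal Laurent series such that $w=v^n$ satisfies
\begin{equation}\label{eq:model}
 w^{(k)}=\beta v^{n+k}.
\end{equation}
Then $G_0(w,w',w'')\neq0$ for every nonzero polynomial $G_0$ which is
weighted homogeneous with weights $n,n+1,n+2$.
\end{lem}

\begin{proof}
\emph{The energy is not zero.}
As in \cite{ELN09}, put
\[
 E(v)=\frac12\sum_{i=1}^{k-1}(-1)^{i-1}w^{(i)}w^{(k-i)}
       -\frac{n\beta}{J}v^J.
\]
For an arbitrary series $v$ and $w=v^n$ we have
\begin{equation}\label{eq:energy}
 DE(v)=w'\,(w^{(k)}-\beta v^{n+k}).
\end{equation}
Substitution of $\epsilon\zeta^{-1}(1+\eta\zeta^j)$ in $E$ gives
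$\eta\,\psi(j)\zeta^{j-J}+O(\eta^2)$ with a polynomial $\psi$. The terms
of \eqref{eq:energy} linear in $\eta$ give
$(j-J)\psi(j)=-n^2\epsilon^{2n}\chi(j)$. For the series in the lemma,
$E(v)$ is constant by \eqref{eq:energy}, and its constant term is
$\psi(J)$. Thus Lemma~\ref{lem:chi} gives
\[
 E(v)=-n^2\epsilon^{2n}\chi'(J)\neq0.
\]

\smallskip
\noindent\emph{An algebraic curve.}
Suppose that $G_0(w,w',w'')=0$. Put $x_j=w^{(j)}/v^{n+j}$ and
$\partial=v^{-1}D$. Then
\[
 G_0(1,x_1,x_2)=0,\qquad
 \partial x_j=x_{j+1}-\frac{n+j}{n}\,x_1x_j.
\]
The polynomial $G_0(1,\cdot,\cdot)$ is nonzero, and $x_1=-n(1/v)'$ is
nonconstant. So $x_2$ and $\partial x_1$ are algebraic over $\C(x_1)$.
The algebraic closure of $\C(x_1)$ in $\C((\zeta))$ is therefore stable
under $\partial$, and it contains every $x_j$. It also contains $v$,
because the nonzero constant $E(v)$ is the product of $v^J$ and a
polynomial in $x_1,\dots,x_{k-1}$. Consequently
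$\C(v,w',\dots,w^{(k-1)})$ is the function field of a compact Riemann
surface $\Sigma$. By \eqref{eq:model} this field is stable under $D$, so
$D$ is a nonzero meromorphic vector field on $\Sigma$.

\smallskip
\noindent\emph{A function without poles.}
Consider on $\Sigma$ the function
\[
 \Omega=nww''-(n+1)(w')^2=-n^2v^{2n+1}(1/v)''.
\]
The series of $v$ shows that $\Omega\not\equiv0$. Fix a point of
$\Sigma$, and let $1-\delta$ be the order of the vector field $D$ there.

If $\delta\leq0$, then $D$ does not decrease the order of any function.
By \eqref{eq:model}, $v$ has no pole at the point, and so $\Omega$ has
none.

Let $\delta\geq1$. Then $D$ increases the order of every pole by
$\delta$. If $v$ is regular at the point, then so is $w^{(k)}$, and hence
so are $w'$, $w''$ and $\Omega$. Suppose that $v$ has a pole. In a
suitable local parameter $\tau$ we have $D=d/dz$ with $z=\tau^\delta$.
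Expand $v$ in powers of $z^{1/\delta}$. By \eqref{eq:model}, the leading
term is $\epsilon_1z^{-1}$ with $\beta\epsilon_1^k=[-n]_k$. If the next
nonzero term is a multiple of $z^{j-1}$, then $\chi(j)=0$, as in
\eqref{eq:recursion}. Hence $v=\epsilon_1z^{-1}(1+O(z^J))$, and
\[
 \Omega=O(z^{J-2n-2})=O(z^{k-2}).
\]

Thus $\Omega$ is holomorphic on $\Sigma$. Since $k>2$, it vanishes at the
poles of the nonconstant function $v$. So $\Omega\equiv0$, a
contradiction.
\end{proof}

\begin{prop}\label{prop:high}
If $k\neq2$, then a solution satisfying \eqref{eq:standing} has no poles.
\end{prop}

\begin{proof}
Suppose that $y$ has a pole, so that $k\geq4$ is even. For each type
that occurs, equation \eqref{eq:recursion} with $j=J$ is satisfied
whatever the value of $u_J$. Taking $u_J=c$ as an indeterminate, we get
a formal solution of \eqref{eq:local},
\[
 U(\zeta,c)=\epsilon\zeta^{-1}\Bigl(1+\sum_{j\geq1}U_j(c)\zeta^j\Bigr),
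 \qquad U_j\in\C[c],\quad U_J=c,\quad \deg U_j\leq j/J.
\]
The degree bound follows by induction from the bound on the weights in
$R_j$. Put $Y=U^n$. The Laurent series of $y$ at any pole of this type is
$Y(\zeta,c)$ for some value of $c$.

Fix an integer $K>1/\kappa$, with $\kappa$ as in \eqref{eq:many}. For a
polynomial $G$ of degree at most $N$ in three variables,
\[
 G(Y,Y',Y'')=\zeta^{-(n+2)N}\sum_{j\geq0}g_j(c)\zeta^j,
 \qquad \deg g_j\leq j,
\]
where the polynomials $g_j$ depend linearly on $G$. Require that
$g_j\equiv0$ for $j<(n+2+K)N$, for each of the finitely many types. These
are $O(N^2)$ homogeneous linear conditions on more than $N^3/6$
coefficients. We fix $N$ so large that they have a solution $G\neq0$.

The function $g=G(y,y',y'')$ is entire, and it vanishes to order at least
$KN$ at every pole of $y$. If $g\not\equiv0$, then the lemma on the
logarithmic derivative gives
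\[
 KN\,\overline N(r,y)\leq m(r,g)+O(1)\leq(N+o(1))T(r,y),
\]
contrary to \eqref{eq:many}. Thus $g\equiv0$. For the type in
Proposition~\ref{prop:necessary}(b), each $g_j$ now has infinitely many
zeros. So $G(Y,Y',Y'')=0$ identically in $c$.

For this type put $U_\rho(\zeta)=\rho\,U(\rho\zeta,\rho^{-J})$ and
$Y_\rho=U_\rho^n$. Because $\deg U_j\leq j/J$, the coefficients of
$U_\rho$ are polynomials in $\rho$. We have
\[
 \rho^kL(D/\rho)Y_\rho=\sum_{j\leq n+k}\beta_j\rho^{n+k-j}U_\rho^j,
 \qquad
 G(\rho^{-n}Y_\rho,\rho^{-n-1}Y_\rho',\rho^{-n-2}Y_\rho'')=0.
\]
At $\rho=0$ the series $U_\rho$ becomes
$v=\epsilon\zeta^{-1}(1+\zeta^J+\cdots)$, and the first identity becomes
\eqref{eq:model}. The second, multiplied by a suitable power of $\rho$,
becomes $G_0(w,w',w'')=0$, where $G_0$ is the part of $G$ of highest
weight. This contradicts Lemma~\ref{lem:model}.
\end{proof}

It remains to treat $k=2$. The second half of the next proof concerns
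the Fisher type equations studied in \cite{CNW15}; we include it for
completeness.

\begin{prop}\label{prop:two}
If $k=2$, then a solution which satisfies \eqref{eq:standing} and has a
pole is as in Theorem~\ref{thm:main}\textup{(iii)}.
\end{prop}

\begin{proof}
After a linear change in $F$ we have $L=X^2+aX$. Let $d$ be the degree of
the map $p$.

\smallskip
\noindent\emph{The case $d\geq2$ is impossible.}
By the Riemann--Hurwitz formula, $p$ has a critical point $s_0$ with
finite value $b$. Let $r\geq2$ be the local degree of $p$ there. Suppose
that $\phi(z_0)=s_0$, with local degree $e_0$. Then $y-b$ has a zero of
order $\nu=e_0r\geq2$, and $y''+ay'$ has order exactly $\nu-2$. Hence
\begin{equation}\label{eq:critical}
 e_0(r-\ord_{s_0}q)=2.
\end{equation}
As in \eqref{eq:local}, write $y-b=u^\nu$ with
$u=\epsilon\zeta(1+\sum u_j\zeta^j)$. Then
$L(D)(u^\nu)=\sum_{j\geq\nu-2}\beta_ju^j$, where $\nu$ and the $\beta_j$
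depend only on $s_0$. This leaves two possibilities for $\epsilon$. In
the recursion for $u_j$ the factor $\chi(j)$ is replaced by
$[\nu+j]_2-[\nu-1]_2>0$. So there are finitely many germs, and
Lemma~\ref{lem:wv}, with $s_0$ placed at $\infty$, gives
$\ord_{s_0}q\geq r$. This conclusion holds whether or not $z_0$ exists.
By \eqref{eq:critical}, it implies that $\phi$ omits $s_0$.

By Proposition~\ref{prop:necessary}(a), $s_0$ is therefore the only
critical point with a finite value. The Riemann--Hurwitz formula now
shows that $r=d$ and that $p$ has a single pole. In a suitable
coordinate, $P(w)=b+w^{-d}$. By \eqref{eq:orders}, all zeros of the
entire function $h$ have the same multiplicity $e\in\{1,2\}$. The only
pole of $Q$ is at $0$ and has order $d+2/e$, while $Q(w)=O(w^{-d})$ at
$\infty$. Write $h=g^e$ with $g$ entire, and $n=de$. Then $y=b+g^{-n}$,
and the equation reads
\begin{equation}\label{eq:g}
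 n(n+1)(g')^2-ngg''-nagg'=q_0g^2+q_1g+q_2
\end{equation}
with constant $q_i$. The zeros of $g$ are simple. Differentiating
\eqref{eq:g} at these zeros, we see that
\[
 \psi=\frac{n(2n+1)g''-nag'-q_1}{g}
\]
is entire. Proposition~\ref{prop:necessary}(c), applied to $1/h$, gives
$m(r,1/g)=o(T(r,y))$, so $T(r,\psi)=o(T(r,y))$. At a zero of $g$ we may
take $u=1/g$ in \eqref{eq:local}. The value of $\psi$ there depends only
on $\epsilon,u_1,u_2$, and hence only on the type, since $J>2$. Thus a
nonzero polynomial in $\psi$ vanishes at all poles of $y$, and
\eqref{eq:many} forces $\psi$ to be constant. Eliminating $g''$ from
\eqref{eq:g}, we get a first order equation for $g$ which still contains
the term $n(n+1)(g')^2$. By the theorem of Briot and Bouquet, $g\in\W$.
So $y\in\W$, a contradiction.

\smallskip
\noindent\emph{The case $d=1$.}
Now $h=y$ and $y''+ay'=Q(y)$, where $Q$ is a polynomial of degree
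$1+2/n$, $n\in\{1,2\}$. If $a=0$, one integration gives a first order
equation, and $y\in\W$. So $\lambda=-a/(2n+1)\neq0$. An affine
substitution in $y$ brings the equation to the form
\[
 \lambda^{-2}(D-n\lambda)(D-(n+1)\lambda)y=
 \begin{cases}
 6y^2+\gamma_0,&n=2,\\
 2y^3+\gamma_1y+\gamma_0,&n=1.
 \end{cases}
\]
Near a pole put $t=\ee^{\lambda z}$ and $y=t^nw(t)$. We obtain,
respectively,
\[
 w''=6w^2+\gamma_0t^{-4},\qquad
 w''=2w^3+\gamma_1t^{-2}w+\gamma_0t^{-3}.
\]
Let the pole be at $t_0$, and put $\tau=t-t_0$. In the first equation
$w=\tau^{-2}+O(\tau^2)$, and the coefficient of $\tau^2$ gives
$\gamma_0=0$. In the second,
$w=\pm(\tau^{-1}-\gamma_1t_0^{-2}\tau/6)+O(\tau^2)$, and the coefficient
of $\tau$ gives $\gamma_0=\pm\gamma_1$.

Suppose that $n=1$ and that only one sign occurs. Then the coefficients
of $\zeta^{-1},1,\zeta$ in the Laurent series of $y$ are the same at all
poles. So some function $y'+A_2y^2+A_1y+A_0$ with constant $A_i$ vanishes
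at all poles of $y$. It is entire, with characteristic $o(T(r,y))$ by
Proposition~\ref{prop:necessary}(c), and it vanishes identically by
\eqref{eq:many}. This gives $y\in\W$, a contradiction. Hence both signs
occur, and $\gamma_0=\gamma_1=0$.

In both cases $(w')^2=n^2w^{2+2/n}+C$. If $C=0$, then $w$ is rational
and $y\in\W$. So $C\neq0$, and $w$ is elliptic.
\end{proof}

\section{Entire solutions}\label{sec:entire}

The purpose of this section is to prove

\begin{prop}\label{prop:composition}
Let $B,P,S$ be polynomials with $\deg B=k\geq1$, $\deg P=d\geq2$ and
$\deg S<d$. Every entire solution $h$ of \eqref{eq:composition} of finite
positive exponential type is an exponential polynomial.
\end{prop}

When $B$ has multiple roots, the asymptotic expansion of $h$ may a priori
involve radicals and their iterated integrals. Our first lemma will be
used to rule them out.

Let $\cR$ be the ring of finite sums $\sum_lg_l(\zeta^{1/d})\log^l\zeta$,
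where the $g_l$ are meromorphic germs at $0$. It is closed under
differentiation and integration. A nonzero element is a series of terms
$\zeta^\alpha\log^l\zeta$. Its \emph{leading part} is
$\zeta^\alpha\Pi(\log\zeta)$, the sum of the terms with the least
exponent $\alpha$. Its \emph{leading term} is the one among these with
the greatest $l$. Let $\cR^+$ consist of the elements with no negative
exponents. We shall use the identity
\begin{equation}\label{eq:euler}
 D^k\bigl(\zeta^\alpha\Pi(\log\zeta)\bigr)
 =\zeta^{\alpha-k}\bigl([\alpha+\partial]_k\Pi\bigr)(\log\zeta),
 \qquad \partial\Pi=\Pi'.
\end{equation}

\begin{lem}\label{lem:deformation}
Let $h_0$ be a nonconstant holomorphic germ at $0$, and let $h_i\in\cR^+$
for $i\geq1$. If the formal series $\sum_{i\geq0}h_i\tau^i$ satisfies
\eqref{eq:composition}, then all $h_i$ are holomorphic at $0$.
\end{lem}

\begin{proof}
We may take $B$ monic. Put
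\[
 Tg=B(D)\bigl(P'(h_0)g\bigr)-S'(h_0)g.
\]
Write $P'(h_0)=p_0\zeta^a+\cdots$ and $S'(h_0)=s_0\zeta^b+\cdots$ with
$p_0s_0\neq0$; if $S'=0$, set $b=\infty$ instead. For $i\geq1$, the
coefficient of $\tau^i$ in the equation expresses $Th_i$ as a
differential polynomial in $h_0,\dots,h_{i-1}$.

Suppose first that $a-k\neq b$. By induction, it is enough to show that
$g\in\cR^+$ is holomorphic whenever $Tg$ is. Call a term
$\zeta^\alpha\log^l\zeta$ \emph{singular} unless $l=0$ and $\alpha$ is a
nonnegative integer. Subtracting a holomorphic germ, we may assume that
all terms of $g$ are singular. Suppose that $g\neq0$, with leading term
$\zeta^\alpha\log^l\zeta$. By \eqref{eq:euler}, the leading term of
$B(D)(P'(h_0)g)$ is a nonzero multiple of
\[
 \zeta^{a+\alpha-k}\log^{l-1}\zeta\quad
 \text{if }a+\alpha\in\{0,\dots,k-1\},\qquad
 \zeta^{a+\alpha-k}\log^l\zeta\quad\text{otherwise}.
\]
In the first case $l\geq1$ and the exponent is negative. So this term is
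singular in both cases. If $S'\neq0$, the leading term of $S'(h_0)g$ is
also singular, and it has the different exponent $b+\alpha$. Hence $Tg$
is not holomorphic, as required.

Now let $a-k=b$, so that $a\geq k$. If $Tg=0$ and $g\in\cR^+$ has leading
part $\zeta^\alpha\Pi(\log\zeta)$, then
\[
 \bigl(p_0[a+\alpha+\partial]_k-s_0\bigr)\Pi=0.
\]
The function $\alpha\mapsto[a+\alpha]_k$ has positive derivative on
$[0,\infty)$. So $\alpha$ is uniquely determined and $\Pi$ is constant.
Thus the kernel of $T$ in $\cR^+$ has dimension at most one. It contains
$h_0'$, and hence equals $\C h_0'$. Assume that
\[
 \sum_jh_j(\zeta)\tau^j\equiv h_0(\zeta+\theta(\tau))\pmod{\tau^i}
\]
for a polynomial $\theta$ with $\theta(0)=0$; this holds for $i=1$. Both
sides solve \eqref{eq:composition}. The difference of their coefficients
of $\tau^i$ therefore lies in the kernel and equals $\gamma h_0'$ for some
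$\gamma\in\C$. Replacing $\theta$ by $\theta+\gamma\tau^i$ gives the
congruence modulo $\tau^{i+1}$. By induction, every $h_i$ is holomorphic.
\end{proof}

We now introduce a ring of coefficients. Let $\varpi\neq0$ be a
polynomial with zero set $Z$, and choose $r_0>0$ with
$Z\subset\{|z|<r_0\}$. Let $\cN$ be the set of holomorphic germs at $r_0$
with the following properties:
\begin{enumerate}
\item[(N1)] the germ can be continued along every path in $\C\setminus Z$;
\item[(N2)] near each $z_0\in Z$, every branch belongs to $\cR$, with
$\zeta=z-z_0$;
\item[(N3)] in each region $|z|\geq r_0$,
$\theta_1\leq\arg z\leq\theta_2$, every branch is $O(\ee^{C|z|})$ for some
$C$.
\end{enumerate}
These properties are preserved by sums, products, differentiation and
integration. Polynomials, exponentials and the branches of
$\varpi^{\pm1/d}$ belong to $\cN$. For $\delta\geq0$ put
\[
 V_\delta=\{z:\ |z|\geq r_0,\ \Ima z\geq-\delta|\Rea z|\}.
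\]
Let $\cA$ consist of those elements of $\cN$ whose continuation to
$V_\delta$ has polynomial growth for some $\delta>0$. This ring contains
$z$ and $\varpi^{\pm1/d}$, and by Cauchy's estimates it is closed under
differentiation.

Let $\Lambda$ be the additive group generated by the numbers $\lambda/d$
with $B(\lambda)=0$. Assume that
\begin{equation}\label{eq:generic}
 \Rea\mu\neq0\qquad\text{for all }\mu\in\Lambda\setminus\{0\}.
\end{equation}
Denote by $\cE$ the ring of finite sums $\sum a_\mu\ee^{\mu z}$ with
$\mu\in\Lambda$ and $a_\mu\in\cA$. It contains the kernel of $B(D)$.

\begin{lem}\label{lem:ring}
\textup{(a)} Let $g$ be holomorphic and of exponential type on $V_0$.
Suppose that $g(x)=O(\ee^{-\rho_1x})$ and $g(-x)=O(\ee^{\rho_2x})$ as
$x\to+\infty$, where $\rho_1>\rho_2$. Then $g\equiv0$.

\textup{(b)} The coefficients $a_\mu$ of an element of $\cE$ are unique.

\textup{(c)} The operator $B(D)$ maps $\cE$ onto $\cE$.
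\end{lem}

\begin{proof}
(a) For $\rho_2<\rho<\rho_1$, the function $\ee^{\rho z}g(z)$ decays
exponentially along both real rays. The map $z\mapsto z+r_0^2/z$ takes
$V_0$ onto the closed upper half-plane and moves points by a bounded
amount. Now apply Carlson's theorem \cite[\S5.8]{Tit39}: a function of
exponential type in a half-plane which decays exponentially on the
boundary line vanishes identically.

(b) In a nontrivial relation $\sum a_\mu\ee^{\mu z}=0$, take the $\mu$
with the greatest real part. It is unique by \eqref{eq:generic}. Then
$a_\mu$ decays exponentially on the positive ray and has polynomial
growth on $V_0$. So $a_\mu=0$ by (a).

(c) Factoring $B$, we see that it suffices to solve $u'+\mu u=g$ in $\cA$
for given $g\in\cA$ and $\mu\in\Lambda$. For $\mu=0$ take a primitive.
Otherwise choose $\delta$ so small that $g$ has polynomial growth on
$V_\delta$ and $\delta|\Ima\mu|<|\Rea\mu|$. For $z\in V_\delta$ put
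\[
 u(z)=\int_{\gamma_z}\ee^{\mu(t-z)}g(t)\,dt.
\]
The path $\gamma_z$ runs from infinity to $z$ along the curve
$\Ima t+\delta|\Rea t|=\mathrm{const}$, coming from the left if
$\Rea\mu>0$ and from the right otherwise. Its parts in $|t|<r_0$ are
replaced by arcs of the circle $|t|=r_0$ lying in $V_\delta$. If $l$ is
the arc length from $t$ to $z$, then $\Rea\mu(t-z)\leq C-c\,l$, with
$C,c>0$ independent of $z$. So $u$ has polynomial growth. By Cauchy's
theorem, $\ee^{\mu z}u$ is a primitive of $\ee^{\mu z}g$. Hence $u$ belongs
to $\cN$ and solves the equation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:composition}]
Put $f=P(h)$. The indicator of $f$ is continuous and somewhere positive,
and $\Lambda$ is countable. After a rotation of the variable, which
preserves the form of the equation, we may therefore assume
\eqref{eq:generic} and
\[
 \sigma:=\limsup_{x\to+\infty}x^{-1}\log|f(x)|>0.
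\]
Estimates in $x$ below refer to $x\to+\infty$. We need an elementary
fact:
\begin{equation}\label{eq:ode}
 B(D)g=O(\ee^{\beta x}),\ \beta'>\beta
 \quad\Longrightarrow\quad
 g=g_0+O(\ee^{\beta'x})\ \text{ with }B(D)g_0=0.
\end{equation}
To see this, increase $\beta$ slightly so that it is not the real part of
a root of $B$. Then invert each factor $D-\lambda$, integrating from a
finite point if $\Rea\lambda<\beta$ and from $+\infty$ otherwise.

\smallskip
\noindent\emph{The first term.}
Since $\deg S<d$, we have $|B(D)f|\leq C(1+|f|^{1-1/d})$. Distinct roots
of $B$ have distinct real parts. So \eqref{eq:ode} gives
\begin{equation}\label{eq:first}
 f(x)=\varpi(x)\ee^{\lambda x}+O(\ee^{\beta x}),\qquad
 \beta<\sigma=\Rea\lambda,
\end{equation}
for a root $\lambda$ of $B$ and a polynomial $\varpi\neq0$. We use this
$\varpi$ to define $\cA$ and $\cE$. Inverting $P^{1/d}$ at infinity, we
have $h=\Phi(f^{1/d})$ for large $x$. Here
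$\Phi(t)=\sum_{j\leq1}c_jt^j$ converges for large $|t|$, and
$f^{1/d}\sim\varpi^{1/d}\ee^{\lambda x/d}$ for a suitable branch of
$\varpi^{1/d}$.

\smallskip
\noindent\emph{Approximation to every order.}
Suppose that $f-f_1=O(\ee^{\beta x})$, where $f_1\in\cE$ and
$\beta<\sigma$. Then $f_1=\varpi\ee^{\lambda z}(1+\eta)$, where
$\eta\in\cE$ decays exponentially on the positive ray. Put
\[
 H=\Phi\bigl(\varpi^{1/d}\ee^{\lambda x/d}(1+\eta)^{1/d}\bigr).
\]
Truncating $\Phi$ and the binomial series, we can approximate $H$, and
hence $S(H)$, by elements of $\cE$ with error $O(\ee^{-Rx})$ for any $R$.
Since $|f|\geq c\,\ee^{\sigma x}$ for large $x$, the mean value inequality
gives
\begin{equation}\label{eq:gain}
 h-H=O\bigl(|f|^{1/d-1}\ee^{\beta x}\bigr)=O(\ee^{\beta x}),\qquad
 S(h)-S(H)=O\bigl(\ee^{(\beta-\sigma/d)x}\bigr).
\end{equation}
So $B(D)f$ differs from an element of $\cE$ by
$O(\ee^{(\beta-\sigma/d)x})$. By Lemma~\ref{lem:ring}(c) and
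\eqref{eq:ode}, there is $f_2\in\cE$ with
$f-f_2=O(\ee^{(\beta-\sigma/(2d))x})$. Starting from \eqref{eq:first} and
iterating, we can make $\beta$ as negative as we please. By
\eqref{eq:gain}, for every $R$ there is an element of $\cE$ which
differs from $h$ by $O(\ee^{-Rx})$.

\smallskip
\noindent\emph{The expansion terminates.}
Take $R$ greater than the exponential type of $h$, and let $\widetilde h$
be the sum of the terms with $\Rea\mu>-R$ in such an element. Choose
$\rho_2<\rho_1<R$ so that $\rho_2$ exceeds the type of $h$ and the finitely
many numbers $-\Rea\mu$ occurring in $\widetilde h$. Then
Lemma~\ref{lem:ring}(a) applies to $h-\widetilde h$. Thus $h$ is a finite
sum
\[
 h=\sum_\mu a_\mu\ee^{\mu z},\qquad a_\mu\in\cA.
\]

\smallskip
\noindent\emph{The coefficients are entire.}
By Lemma~\ref{lem:ring}(b), for each $\tau\in\C$ the rule
$a\,\ee^{\mu z}\mapsto\ee^{\mu\tau}a\,\ee^{\mu z}$ defines a $\C$-algebra
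automorphism of $\cE$ which commutes with $D$. Hence
\[
 h^{[\tau]}=\sum_\mu\ee^{\mu\tau}a_\mu\ee^{\mu z}=\sum_{i\geq0}h_i\tau^i,
 \qquad h_i=\frac1{i!}\sum_\mu\mu^ia_\mu\ee^{\mu z},
\]
solves \eqref{eq:composition} for every $\tau$. Continue the $a_\mu$ along
any path in $\C\setminus Z$ to a neighborhood of a point $z_0\in Z$. Then
$h^{[\tau]}\in\cR$ is still a solution, and $h_0=h$ is holomorphic.

If the least exponent $\alpha$ of $h^{[\tau]}$ were negative, the left
side of \eqref{eq:composition} would have least exponent $d\alpha-k$ by
\eqref{eq:euler}. All exponents on the right side would be at least
$(d-1)\alpha$. So $h^{[\tau]}\in\cR^+$ for every $\tau$. As the functions
$\tau\mapsto\ee^{\mu\tau}$ are linearly independent, each
$a_\mu\ee^{\mu z}$ lies in $\cR^+$, and so does each $h_i$. By
Lemma~\ref{lem:deformation}, all $h_i$ are holomorphic at $z_0$. Solving
a Vandermonde system, we get the same for all $a_\mu$. The path was
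arbitrary, so the $a_\mu$ are entire by the monodromy theorem.

By (N3), each $a_\mu$ has exponential type. It has polynomial growth on
some $V_\delta$ with $\delta>0$, that is, outside a sector of opening less
than $\pi$. The Phragm\'en--Lindel\"of theorem extends this bound to the
sector. Hence $a_\mu$ is a polynomial.
\end{proof}

\section{Completion of the classification and examples}
\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume \eqref{eq:standing}. If $y$ has a pole, then
Propositions~\ref{prop:high} and~\ref{prop:two} give (iii). If $y$ is
entire, apply Corollary~\ref{cor:entire}. For $d=1$ the function $B(D)y$
is constant, and for $d\geq2$ Proposition~\ref{prop:composition} applies.
In both cases we get (ii).

Conversely, a function of $\W$ lies with all its derivatives in a field
of transcendence degree one over $\C$. An exponential polynomial is
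annihilated by some $L(D)$. In case (iii),
\[
 (D-n\lambda)(D-(n+1)\lambda)(y-b)=\lambda^2\beta\,(y-b)^{1+2/n}.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Since $F$ is irreducible and nonlinear, \eqref{eq:standing} holds. By
Corollary~\ref{cor:entire} and Proposition~\ref{prop:composition},
equation \eqref{eq:composition} is satisfied with $B=L-c$ by an
exponential polynomial $h\notin\W$. We shall find a transcendental
exponential polynomial $g$, not of the form $C\ee^{\mu z}$, which has
collinear frequencies and satisfies
\begin{equation}\label{eq:face}
 B(D)(g^d)=0.
\end{equation}
This is enough. By Hadamard's theorem $g$ has a zero, so $g^d$ has a zero
of order at least $d$. The minimal polynomial of $D$ on $g^d$ therefore
has degree at least $d+1$. It divides $B$, and its roots are the
frequencies of $g^d$, which are collinear and not all zero.

Let $\Lambda_h\neq\{0\}$ be the free abelian group generated by the
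frequencies of $h$. Given $\omega\geq0$ and a real linear functional
$\ell$ on $\Lambda_h\otimes\R$, assign to $z^j\ee^{\mu z}$ the weight
$\omega j+\ell(\mu)$. Suppose that the greatest weight in $h$ is
positive, and let $g$ be the sum of the terms of $h$ of this weight.
Differentiation does not increase weights, and $\deg S<d$. So $B(D)(g^d)$
has no terms of the same weight as $g^d$. If $\omega=0$, this is
\eqref{eq:face}. If $\omega>0$, it says that every frequency of $g^d$ is
a root of $B$. In this case $j$ is determined by $\mu$, both in $g$ and
in $g^d$. So \eqref{eq:face} holds after we delete the powers of $z$
from $g$.

If $\Lambda_h$ has rank at least two, take the convex hull of $0$ and the
frequencies of $h$ in $\Lambda_h\otimes\R$. This polytope has dimension at
least two, so it has an edge which does not contain $0$. Take $\omega=0$
and an $\ell$ which attains its maximum exactly on this edge. Then $g$
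has at least two frequencies, and they are collinear in $\C$.

If $\Lambda_h$ has rank one, all frequencies are collinear. Since
$h\notin\W$, some coefficient of $h$ is nonconstant. Let $\mu_0$ be a
frequency of greatest modulus, and put $\ell(\mu)=\mu/\mu_0$. If the
coefficient of $\ee^{\mu_0z}$ is nonconstant, take $\omega=0$. Otherwise
take the least $\omega>0$ for which a second term of $h$ has weight $1$.
In each case $g$ has the required properties.

To prove sharpness, let $\alpha=\sqrt{-1}$ and
\[
 h=\ee^{\alpha z}+\ee^{(\alpha+1)z},\qquad y=h^d+h,\qquad
 L(X)=\Bigl(X-\frac{2\alpha+1}{d+1}\Bigr)\prod_{j=0}^d(X-d\alpha-j).
\]
Then $L(D)(h^d)=0$, and $L(\alpha)=L(\alpha+1)=:C\neq0$. So $L(D)y=Ch$,
and $y$ satisfies \eqref{eq:main} with the irreducible polynomial
$F=(Y/C)^d+Y/C-X$. The function $y$ is transcendental and not periodic,
so $y\notin\W$. Here $c=0$, and no line contains more than $d+1$ roots of
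$L$.
\end{proof}

It is natural to ask whether Theorem~\ref{thm:main} remains true when an
operator is applied in both arguments of $F$. The answer is negative.

\begin{prop}\label{prop:pair}
The equation
\[
 6y'-8y=\bigl(y''-4y'+4y-\tfrac12\bigr)^2
\]
has an entire solution which is not an exponential polynomial, and hence
belongs to none of the classes in Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
The entire function $h(z)=2z\int_0^1\ee^{z(1-t^2)}\,dt$ satisfies
\begin{equation}\label{eq:gamma}
 2zh'=(2z+1)h+2z.
\end{equation}
If $h$ were an exponential polynomial, its coefficient at the frequency
$0$ would be a polynomial solution of \eqref{eq:gamma}, and there is no
such solution. From \eqref{eq:gamma} we get $(D-2)(h^2)=h^2/z+2h$, and
then
\[
 (D-2)^2(h^2)=2h/z+2h'-4h=(6D-8)\bigl(h+\tfrac12\bigr).
\]
Put $A=6X-8$ and $B=(X-2)^2$, and choose polynomials $A_1,B_1$ with
$A_1A+B_1B=1$. The entire function
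$y=A_1(D)(h^2)+B_1(D)(h+\frac12)$ satisfies $A(D)y=h^2$ and
$B(D)y=h+\frac12$. It therefore solves the equation, and it is not an
exponential polynomial because $h$ is not.
\end{proof}

\end{document}
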